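# Metastable ring lattices of arbitrarily large radius in two-component dipolar Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattices of density rings have been found numerically as metastable states of dipolar Bose-Einstein condensates. We prove that a dipolar mixture close to its miscibility threshold supports an unbounded family of ring lattices, in which ring width, ring radius and lattice constant are separated by arbitrarily large factors. In the planar limit these states are stable against deformations of every wavelength. In any prescribed supercell they persist as local minima of the three-dimensional extended Gross-Pitaevskii energy, protected by a finite barrier, and they are not ground states. Arbitrarily many of them coexist at identical scattering lengths, trap frequency and densities. They occur for every ratio $a_s^{11}/a_{dd}^{11}>1$, where neither species alone has a modulated local energy minimum.

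## I. INTRODUCTION

Long-range interactions allow quantum gases to order in space while remaining coherent. Dipolar Bose-Einstein condensates (BECs) form droplets and supersolids [1], and in a planar trap their ground states can be triangular, striped or honeycomb-shaped [2,3]. Mixtures can also modulate their composition, which produces ferrofluid-like patterns [4], roton-driven demixing [5] and spin stripes [6].

Less is known about the energy landscape above the ground state. Saito, Kawaguchi and Ueda observed metastable concentric patterns in simulations of a trapped mixture [4]. Zhang, Pohl and Maucher discovered a metastable triangular lattice of rings in the infinite planar gas, for one and for two components, and found that a second species widens its range of existence [7]. Later work examined the shear instability [8] and the decay [9] of metastable honeycombs. The evidence for ring lattices is numerical. It does not determine how large the rings can be, how many such states exist, or whether they withstand deformations longer than the simulation box.

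Annular domains also occur in classical systems. They were observed in magnetic films [10], and their equilibrium radii have been calculated in sharp-interface models of dipolar monolayers [11,12]. Kang and Ren constructed ring patterns rigorously for a sharp-interface copolymer model with Coulomb interactions [13]. These results do not establish the stability of rings in a condensate.

Here we give a proof of existence and metastability for ring lattices in dipolar mixtures. The mechanism is elastic: a ring adjusts its width until its line tension nearly vanishes, and the dipolar interaction then supplies a positive bending stiffness. We first treat one ring, then a lattice, and finally the three-dimensional condensate. The proof concerns a population-imbalanced mixture in an asymptotic regime. It does not cover the single-component gas or the parameter values simulated in Ref. [7].

## II. MODELLING OF DIPOLAR MIXTURES

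### A. Two-component BECs

We use the model and units of Ref. [7]. The masses are equal, the dipoles point along $z$, and the only confinement is a harmonic trap along $z$. Let $\delta=(a_{dd}^{22}/a_{dd}^{11})^{1/2}\in[0,1)$, so that $\delta\approx0.70$ for Dy-Er.

The dipolar potential has Fourier symbol $2/3-P$, where $P=k_\perp^2/k^2$. Its constant part combines with the contact interactions into

$$G_{\alpha\beta}=\frac{a_s^{\alpha\beta}+2\sqrt{a_{dd}^{\alpha\alpha}a_{dd}^{\beta\beta}}}{3a_{dd}^{11}} .$$

We choose $G_{11}=G_{22}=G>1$ and $G_{12}=G+\kappa$, where $\kappa>0$ is the distance from the miscibility threshold. With $\rho_\alpha=|\psi_\alpha|^2$, $\rho=\rho_1+\rho_2$ and $M=\rho_1+\delta\rho_2$, the energy is

$$E=\int\Big[\sum_\alpha\frac{|\nabla\psi_\alpha|^2}{2}+\frac{\omega_z^2z^2}{2}\rho+\frac G2\rho^2+\kappa\rho_1\rho_2+e_{\rm LHY}\Big]-\frac12\langle M,PM\rangle. \tag{1}$$

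Here $e_{\rm LHY}(\rho_1,\rho_2)$ is the real part of the Lee-Huang-Yang energy density [14]. We use only that it is continuously differentiable, homogeneous of degree $5/2$, and satisfies $0\le e_{\rm LHY}\le C\rho^{5/2}$.

The condition $G>1$ means $a_s^{11}>a_{dd}^{11}$ and implies $a_s^{22}>a_{dd}^{22}$. The energy of either species alone is then strictly convex in its density, so its only local minimum is unmodulated.

### B. The planar limit

Let $n$ be the total areal density and $l_z=\omega_z^{-1/2}$. Define a length $\xi$ by $\xi^2=\sqrt{\pi/2}\,l_z/(n\kappa)$, and put

$$\beta=n\xi,\qquad \varepsilon=\frac{(1-\delta)^2\beta}{\pi},\qquad t=\frac{l_z}{\xi},\qquad \lambda=\xi^2\Big(\frac{n}{l_z}\Big)^{3/2}.$$

Any positive values of $(\varepsilon,t,\lambda)$ are realized by some $(n,\omega_z,\kappa)$. At fixed $\varepsilon$, small $t$ and $\lambda$ correspond to $l_z^{-3}\ll n\ll l_z^{-1}$.

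We measure in-plane lengths in $\xi$, the coordinate $z$ in $l_z$, densities in $n/l_z$ and energy in $n$. On a periodic cell $\Omega$, with $\int|\Psi|^2=|\Omega|$, Eq. (1) becomes exactly

$$\mathcal E=\int\Big[\frac{|\nabla_\perp\Psi|^2}{2}+\frac{|\partial_z\Psi|^2+z^2|\Psi|^2}{2t^2}+\frac{\beta G}{2t}|\Psi|^4+\sqrt{\frac\pi2}\,|\Psi_1\Psi_2|^2+\lambda e_{\rm LHY}\Big]-\frac{\beta}{2t}\langle M,P_tM\rangle. \tag{2}$$

We have $0\le P_t\le1$. At in-plane wave number $k$, the operator $P_t$ has kernel $\frac{tk}{2}e^{-tk|z-z'|}$.

Section III C shows that, as $t,\lambda\to0$, low-energy amplitudes take the form

$$\Psi[\theta]=\Phi_0(z)\big(\cos\tfrac\theta2,\ \sin\tfrac\theta2\big),\qquad \Phi_0=\pi^{-1/4}e^{-z^2/2},$$

where $\theta$ depends only on the in-plane position. Up to a constant, their energy is $F_0/4$, with

$$F_0[\theta]=\frac12\int\big(|\nabla\theta|^2+\sin^2\theta\big)-\frac\varepsilon2\langle u,Au\rangle,\qquad u=\sin^2\frac\theta2. \tag{3}$$

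The function $u$ is the local fraction of species 2, and

$$Au(x)=2\pi|\nabla|u(x)={\rm p.v.}\!\int\frac{u(x)-u(y)}{|x-y|^3}\,d^2y .$$

Energies of this type also describe ultrathin ferromagnets [15].

We introduce a chemical potential through $F=F_0-\varepsilon\mu\int u$ and write $p=\frac12\sin\theta$. Stationary states solve

$$\mathcal R(\theta):=-\Delta\theta+\sin\theta\cos\theta-\varepsilon p\,(Au+\mu)=0. \tag{4}$$

The second variation is

$$Q[\eta]=\int\Big\{|\nabla\eta|^2+\Big[\cos2\theta-\frac\varepsilon2(Au+\mu)\cos\theta\Big]\eta^2\Big\}-\varepsilon\langle p\eta,Ap\eta\rangle. \tag{5}$$

## III. RESULTS

We describe a ring by its radii $R_1=Re^{-a/2}$ and $R_2=Re^{a/2}$. Its ratio of radius to width is approximately $1/a$.

**Theorem.** *Fix $\delta\in[0,1)$ and $G>1$. There is $a_0>0$ such that the following holds for all $0<a<a_0$, $0<\varepsilon<\varepsilon_0(a)$ and $d>d_0(a,\varepsilon)$.*

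*(i) For a suitable $\mu$, Eq. (4) has a solution $\theta_d$ with one ring of species 2 around each site of the triangular lattice of spacing $d$. The radius satisfies $\ln R=2/\varepsilon+O(1)$ at fixed $a$. On every supercell, $Q$ is nonnegative and vanishes only on the two rigid translations.*

*(ii) Fix a supercell $\Omega$ and the two atom numbers of $\Psi[\theta_d]$. Let ${\rm dist}(\Psi)$ be the $L^2$ distance from $(|\Psi_1|,|\Psi_2|)$ to the translates of $\Psi[\theta_d]$. There are $r_0,\Delta_0>0$ such that, for all sufficiently small $t$ and $\lambda$, the three-dimensional energy (2) has a local minimizer $\Psi_*$ with ${\rm dist}(\Psi_*)<r_0$ and*

$$\mathcal E[\Psi]\ge\mathcal E[\Psi_*]+\Delta_0\qquad\text{whenever }{\rm dist}(\Psi)=r_0. \tag{6}$$

*Moreover, ${\rm dist}(\Psi_*)\to0$ as $t,\lambda\to0$, and $\Psi_*$ is not a ground state.*

*(iii) For any finite set of values $a<a_0$, the corresponding states can be realized, each with its own lattice constant, at the same scattering lengths, trap frequency and mean densities of both species.*

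The barrier (6) also gives nonlinear stability. A continuous evolution that conserves energy and atom numbers cannot leave the region ${\rm dist}<r_0$ if it starts there with energy below the barrier.

Sections III A and III B prove (i). Sections III C and III D prove (ii) and (iii).

### A. Isolated rings

#### 1. Interaction of concentric circles

Two points at radii $r,r'$ and relative angle $\varphi$ have squared distance $rr'q_s$, where $s=\ln(r/r')$ and $q_s=2\cosh s-2\cos\varphi$. With integrals over $|\varphi|\le\pi$, define

$$b_m(s)=\int\frac{\cos m\varphi}{q_s^{1/2}},\qquad N_m(s)=\int\frac{\cos m\varphi}{q_s^{3/2}}=-\frac{b_m'(s)}{\sinh s},\qquad J_m(s)=\int\frac{W_m}{q_s^{3/2}},$$

where $W_m=m^2(1-\cos\varphi)-(1-\cos m\varphi)\ge0$. We also write

$$b=b_1,\qquad D=N_0-N_1,\qquad D_m=N_1-N_m=(m^2-1)D-J_m .$$

Each $N_m$ is positive, because $q_s=e^{|s|}|1-e^{-|s|+i\varphi}|^2$ and $(1-x)^{-3/2}$ has positive Taylor coefficients.

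The function $b_m/2$ is the Legendre function of the second kind of degree $m-\frac12$, evaluated at $\cosh s$. Hence $b_m$ equals $2\mathsf P_{m-1/2}(\cosh s)\ln(1/|s|)$ plus an analytic function of $s^2$. With $\ell=\ln(8/a)$, this gives, up to $O(a^2)$,

$$\begin{aligned}
b_0(a)&=2\ell-\tfrac18a^2\ell,& b(a)&=2\ell-4+\tfrac38a^2\ell,\\
N_1(a)\sinh^2a&=2-\tfrac34a^2\ell,& D(a)&=\ell-1-\tfrac3{16}a^2\ell .
\end{aligned} \tag{7}$$

The last formula uses $D=b_0/2-(\cosh a-1)N_0$.

We also need a bound uniform in $m\ge2$. For $|\varphi|\le1/m$ we have $0\le\cos\varphi-\cos m\varphi\le(m^2-1)q_0/2$. The remaining angles contribute $O(m^2)$ to $D_m$. Therefore

$$|D_m(s)|\le(m^2-1)\Big[\ln_+\frac1{m|s|}+C\Big]. \tag{8}$$

Finally, $\langle u,Au\rangle=\iint\nabla u(x)\cdot\nabla u(y)/|x-y|$. For radial $u$, this identity and its first variation give

$$\langle u,Au\rangle=2\pi\iint\sqrt{rr'}\,b(s)\,u'(r)u'(r')\,dr\,dr', \tag{9}$$

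$$Au(r)=-{\rm p.v.}\!\int\Gamma(r,r')u'(r')\,dr',\qquad \Gamma=\frac{e^{-s}}{\sqrt{rr'}}\Big[\frac{b(s)}2+b'(s)\Big]. \tag{10}$$

#### 2. Existence of rings

In this subsection $a$ is fixed and $\varepsilon\to0$. Constants may depend on $a$.

*Straight wall.* For $\varepsilon=\mu=0$, Eq. (4) has the solution $2\arctan e^x$. Its linearization $-\partial_x^2+1-2\,{\rm sech}^2x$ has the even zero mode ${\rm sech}\,x$, and the rest of its spectrum is $[1,\infty)$. Apply the implicit function theorem to odd corrections, in $C^2$ with weight $e^{|x|/2}$. It yields a wall $\Theta(x)=\pi-\Theta(-x)$ that solves (4) with $\mu=0$ and differs from $2\arctan e^x$ by $O(\varepsilon)$.

With $U=\sin^2(\Theta/2)$, define

$$T=\int\Theta'^2=2+O(\varepsilon),\qquad \Lambda=\iint U'(x)U'(y)\ln|x-y|=O(1).$$

Put $w_0=e^{T/\varepsilon+\Lambda}$. We parametrize the radius and chemical potential by bounded numbers $(\tau,\nu)$:

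$$R=\frac{w_0}{8}e^{-\tau},\qquad \mu=\frac\nu R. \tag{11}$$

Then $\varepsilon\ln R=2+O(\varepsilon)$. In particular, negative powers of $R$ are negligible compared with powers of $\varepsilon$.

*Approximate ring.* Let $\theta_0=\Theta(r-R_1)-\Theta(r-R_2)$, with each wall smoothly cut off at a distance equal to a small fixed multiple of $R$. For $r,r'$ of order $R$, Eq. (10) gives

$$-\Gamma(r,r')=\frac{2}{r-r'}+O\Big(\frac{1+|\ln|s||}{R}\Big).$$

The first term is the kernel for a straight wall. Curvature, the chemical potential and the other wall each contribute $O(1/R)$ to the residual. Thus $\mathcal R(\theta_0)$ is $O(R^{-1}\ln R)$ and exponentially localized at the walls, so $\|\mathcal R(\theta_0)\|_{L^2}\le CR^{-1/2}\ln R$.

Let $f_i^0$ be the cut-off functions $\Theta'(r-R_i)$. For $\eta=g(r)\cos m\varphi$ with $g\perp f_1^0,f_2^0$,

$$Q[\eta]\ge c\|\eta\|_{H^1}^2, \tag{12}$$

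with $c>0$ independent of $\varepsilon$. Indeed, the terms of (5) that contain $\varepsilon$ are $O(\varepsilon)\|\eta\|_{H^1}^2$. For the others, use a radial partition of unity on the scale $R$. Near each wall the one-dimensional spectral gap applies, and elsewhere the potential is close to 1.

By (12), the projected linearization has a bounded inverse from radial $L^2$ to $H^2$. The nonlinear remainder is quadratic from $H^2$ to $L^2$. The contraction principle gives $\theta=\theta_0+h$, continuous in $(\tau,\nu)$, with

$$\mathcal R(\theta)=c_1f_1^0+c_2f_2^0,\qquad \|h\|_{H^2}\le CR^{-1/2}\ln R. \tag{13}$$

Local elliptic estimates bound $\theta$ in $C^{1,1/2}$, so $Au$ is bounded. Away from the walls, $\vartheta=\theta$ or $\pi-\theta$ is small and obeys $\Delta\vartheta=V\vartheta$ with $V\ge\frac12$, apart from the localized source in (13). By comparison, $\vartheta$ and its gradient decay exponentially with distance from the walls, uniformly in $\varepsilon$.

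*Force balance.* Let $\chi_i$ be cutoffs around $R_i$ on the scale $R$, with supports well separated from each other and from the origin. Set $f_i=\chi_i\theta'$ and $(\sigma_1,\sigma_2)=(1,-1)$. Equation (13) and the decay imply

$$f_i=\sigma_i\Theta'(r-R_i)+O(R^{-1/2}),\qquad pf_i=\sigma_iU'(r-R_i)+O(R^{-1/2}) \tag{14}$$

in $L^1(dr)\cap L^2(dr)$.

Multiply (13) by $f_i$ and integrate with respect to $dr$. The terms $-\theta''+\sin\theta\cos\theta$ give a total derivative, up to an exponentially small error. In the self-interaction only the symmetric part of $\Gamma$ contributes, and it equals

$$\frac{\frac12b(s)\cosh s-b'(s)\sinh s}{\sqrt{rr'}}=\frac1{R_i}\Big[\ln\frac{8R_i}{|r-r'|}+o(1)\Big].$$

With $j\ne i$, we obtain

$$-\frac{\sigma_ic_iT}{\varepsilon}\,[1+o(1)]=\frac1{R_i}\ln\frac{w_0}{8R_i}+\Gamma(R_i,R_j)+\sigma_i\mu+o(R^{-1}).$$

After multiplication by $R$, the conditions $c_1=c_2=0$ are a uniformly small continuous perturbation of

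$$e^{\pm a/2}\Big(\tau\pm\frac a2\Big)+e^{\pm a}\Big(\frac{b(a)}2\pm N_1(a)\sinh a\Big)\pm\nu=0 .$$

This is an invertible linear system for $(\tau,\nu)$, of the kind known for sharp annuli [12]. Brouwer's theorem therefore gives an exact solution of (4). Adding the two equations shows that the limiting value of $\tau$ obeys

$$\tau\cosh\frac a2+\frac a2\sinh\frac a2=-\frac{b(a)}2\cosh a-N_1(a)\sinh^2a. \tag{15}$$

For thin rings, Eq. (7) gives $\tau=-\ell+o(1)$, so the width $R_2-R_1$ is asymptotic to $w_0$.

#### 3. Stiffness of the shape modes

Let $Q_m$ and $L_m$ be the form (5) and its operator at angular momentum $m$, with radial measure $r\,dr$. Translation invariance gives $L_1\theta'=0$. The kernel of $A$ gives the exact identity

$$Q_m[g]=Q_1[g]+(m^2-1)\int\frac{g^2}{r}\,dr-\varepsilon\iint\frac{D_m(s)}{\sqrt{rr'}}\,(pg)(r)\,(pg)(r')\,dr\,dr'. \tag{16}$$

Consider the wall displacements $g=v_1f_1+v_2f_2$. Their supports are disjoint, so $Q_1(f_1,f_2)=-(\varepsilon/R)[N_1(a)+o(1)]$. Together with $L_1\theta'=0$, this yields

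$$Q_1[g]=\frac\varepsilon R\big[N_1(a)(v_1-v_2)^2+o(|v|^2)\big].$$

In the other terms of (16), insert (14) and the small-$s$ expansion

$$D_m(s)=(m^2-1)\Big[\ln\frac8{|s|}-1\Big]-J_m(0)+o(1).$$

For fixed $m$, we find that $(R/\varepsilon)Q_m[g]$ converges to

$$H_m(v)=(X_m+Y_m)v_1^2+(X_m-Y_m)v_2^2+N_m(a)(v_1-v_2)^2, \tag{17}$$

where

$$X_m\pm Y_m=e^{\pm a/2}\Big[(m^2-1)\Big(\tau+1\pm\frac a2\Big)+J_m(0)\Big]+D_m(a).$$

The bracket is the known shape stiffness of a single dipolar circle [16].

**Lemma.** *For all sufficiently small $a$, the form $H_m$ is positive definite for every $m\neq1$, and $H_1=N_1(a)(v_1-v_2)^2$.*

*Proof.* The case $m=1$ is immediate. Eliminating $\tau$ with (15) gives

$$X_m=J_m(0)\cosh\frac a2-J_m(a)-(m^2-1)B, \tag{18}$$

$$Y_m=\big(X_m-D_m(a)\big)\tanh\frac a2+\frac{(m^2-1)a}{2\cosh(a/2)}. \tag{19}$$

By (7), the constant in (18) is

$$B=\frac b2\cosh a+N_1\sinh^2a-D-\cosh\frac a2=\frac{a^2\ell}{8}+O(a^2).$$

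In particular, $X_0=B>0$.

At fixed $m$ we have $W_m=m^2(m^2-1)\varphi^4/24+O(\varphi^6)$. For $a\ll|\varphi|\ll1$, the kernel difference $q_0^{-3/2}-q_a^{-3/2}$ is asymptotic to $\frac32a^2|\varphi|^{-5}$. Consequently

$$J_m(0)-J_m(a)=\tfrac18m^2(m^2-1)a^2\ell+O_m(a^2). \tag{20}$$

We need bounds that are uniform in $m\ge2$. They sharpen the inequality $W_m\ge0$, which underlies the optimality of circles for knot energies [17].

Put $x=|\cos(\varphi/2)|$. The addition formula gives $|\sin(m\varphi/2)/\sin(\varphi/2)|\le1+(m-1)x$. Hence

$$\frac{W_m}{1-\cos\varphi}\ge(m-1)(1-x)\big[m+1+(m-1)x\big]\ge\tfrac23(m^2-1)(1-x^2).$$

This says $W_m\ge(m^2-1)W_2/6$. Inserting it into (18) and using (20) for $m=2$ gives $X_m\ge(m^2-1)[a^2\ell/8-O(a^2)]$. For small $a$, therefore,

$$X_m\ge\tfrac19|m^2-1|\,a^2\ell\qquad\text{for all }m. \tag{21}$$

For a second bound, restrict the integral for $J_m(0)-J_m(a)$ to $|\varphi|\le\min(a,1/m)$. There $W_m\ge cm^4\varphi^4$, and the kernel difference is at least $c|\varphi|^{-3}$. Thus

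$$X_m\ge cm^2\min(1,a^2m^2)-m^2B\qquad(m\ge2). \tag{22}$$

Since $|D_m|\le|m^2-1|D$, Eq. (19) also gives

$$|Y_m|\le\tfrac a2X_m+Ca\ell\,|m^2-1|. \tag{23}$$

The constants in (22) and (23) are absolute.

The matrix of $H_m$ has positive trace and determinant $X_m^2-Y_m^2+2N_mX_m$. There are two cases.

- If $m>a^{-3/4}$, Eq. (22) gives $X_m\ge cm^2a^{1/2}$. Then $|Y_m|<X_m$ by (23).
- If $m\le a^{-3/4}$, then $N_m=N_1-D_m\ge a^{-2}$, so $2N_mX_m\ge\frac29|m^2-1|\ell$. By (23), $Y_m^2-X_m^2\le Ca^{1/2}\ell^2|m^2-1|$, which is smaller because $a^{1/2}\ell\to0$.

The determinant is positive in both cases. ∎

Equations (18) and (20) give $X_m\simeq\frac18(m^2-1)^2a^2\ln(8/a)$ at fixed $m$. The factor $(m^2-1)^2$ is that of an elastic loop with bending rigidity.

#### 4. Stability against all deformations

Fix $a$ as in the lemma and let $\varepsilon\to0$ again. We must still include changes of the wall profile and angular momenta that grow with $R$.

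*Bounded $m$.* Write $g=v_1f_1+v_2f_2+g_\perp$ with $g_\perp\perp f_1,f_2$. The proof of (12) applies to $g_\perp$.

To bound the cross terms, note that $L_1f_i=[L_1,\chi_i]\theta'$. Up to exponentially small terms, this contains only the field exerted by one wall on the other, which is $O(R^{-2})$. By (16), $(L_m-L_1)f_i$ is $O(R^{-2}(1+\varepsilon\ln R))=O(R^{-2})$ as well. Both functions are localized at the walls, so $\|L_mf_i\|_{L^2}\le C_mR^{-3/2}$. It follows that

$$Q_m[g]\ge\frac\varepsilon R\big[H_m(v)-o(1)|v|^2\big]-C_mR^{-3}|v|^2+\frac c2\|g_\perp\|_{H^1}^2 .$$

For $m\neq1$ this is positive by the lemma. For $m=1$, subtract a multiple of the exact zero mode $\theta'$ to make $v_2=0$. The same estimate then shows that $Q_1\ge0$, with kernel spanned by $\theta'$.

*Large $m$.* As a form in $g/\sqrt r\in L^2(dr)$, the last term of (16) has kernel $\varepsilon p(r)D_m(s)p(r')$. Split the half-line at $r=R$. On each part, $\int p^2dr=\frac12+O(\varepsilon)$.

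Use (8) together with $\ln_+\frac1{m|s|}\le\ln_+\frac Rm+\ln_+\frac1{R|s|}$. Each diagonal block then has Hilbert-Schmidt norm at most $(m^2-1)[\frac\varepsilon2\ln_+\frac Rm+C\varepsilon]$. Each off-diagonal block has norm at most $C\varepsilon(m^2-1)$. Since $\varepsilon\ln R=2+O(\varepsilon)$, the full operator norm is at most

$$(m^2-1)\max\Big\{1-\frac\varepsilon2\ln m+C\varepsilon,\ C\varepsilon\Big\}.$$

This is less than $m^2-1$ once $m$ exceeds a number $m_0(a)$ that is independent of $\varepsilon$. For such $m$, Eq. (16) gives $Q_m>Q_1\ge0$. The finitely many $m\le m_0$ were treated above.

The essential spectrum of the linearization begins at $1-\varepsilon\mu/2>0$. We conclude that, for the isolated ring,

$$Q[\eta]\ge c(a,\varepsilon)\|\eta\|_{H^1}^2\qquad\text{for }\eta\perp\partial_x\theta,\ \partial_y\theta. \tag{24}$$

### B. Ring lattices

We now fix $a$, $\varepsilon$ and $\mu$. All constants in this section are independent of $d$ and of the supercell.

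#### 1. Construction

Place a copy of the ring, cut off at radius $d/3$, on each site of the triangular lattice $\mathbb L$. The fields of the other rings produce a residual of order $d^{-3}$ per cell.

Localize $Q$ with a partition of unity on the scale $d$. The gradient errors are $O(d^{-2})$, and the nonlocal couplings between cells sum to $O(d^{-3})$. By (24), $Q$ is uniformly coercive on functions orthogonal to the translation modes of all rings.

Even, $\mathbb L$-periodic functions satisfy this orthogonality automatically. The contraction principle therefore gives an even periodic solution $\theta_d$, continuous in $d$, with a correction of order $d^{-3}$ in $H^2$ per cell. The comparison argument used after (13) shows that $0<\theta_d<\pi$ and that $\theta_d$ decays exponentially away from the rings.

#### 2. Stability at every wavelength

Choose a partition of unity $\chi_X(x)=\chi(x-X)$, $X\in\mathbb L$, where $\chi$ is even, equals 1 for $|x|\le d/3$ and vanishes for $|x|\ge2d/3$. Put $Z_X=\chi_X\nabla\theta_d$. On any supercell, decompose a perturbation as

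$$\eta=\sum_Xy_X\cdot Z_X+\eta_\perp ,$$

with $\eta_\perp$ orthogonal to all $Z_X$. The localization argument gives $Q[\eta_\perp]\ge c\|\eta_\perp\|^2_{H^1}$.

By inversion symmetry, the $2\times2$ matrices $Q(Z_X,Z_Y)$ are symmetric and even in $X-Y$. They sum to zero over $Y$, because $\sum_Y Z_Y=\nabla\theta_d$ consists of exact zero modes.

The density change $pZ_X=\chi_X\nabla u$ is odd about $X$, so its integral vanishes exactly. Its first moment tends to $-\mathcal A$ times the identity, where $\mathcal A=\int u$ for the isolated ring. A multipole expansion gives, uniformly in $X\ne0$ as $d\to\infty$,

$$Q(Z_X,Z_0)=-\varepsilon\mathcal A^2\,\frac{15\hat X\hat X^{\sf T}-3+o(1)}{|X|^5}.$$

Hence

$$Q\Big[\sum_X y_X\cdot Z_X\Big]=\frac{\varepsilon\mathcal A^2}{2}\sum_{X\ne Y}\frac{15\,[e_{XY}\cdot(y_X-y_Y)]^2-[3+o(1)]\,|y_X-y_Y|^2}{|X-Y|^5}. \tag{25}$$

Here $X$ runs over the supercell, $Y$ runs over $\mathbb L$, and $e_{XY}$ is the unit vector along $X-Y$.

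To bound (25), pass to a wave vector $k$ and group the lattice vectors into triples $X_1,X_2,X_3$ related by rotations through $120^\circ$. Put $\alpha_j=1-\cos(k\cdot X_j)$ and $\alpha=\sum_j\alpha_j$. The smaller eigenvalue of $\sum_j\alpha_j(15\hat X_j\hat X_j^{\sf T}-3)$ is

$$\tfrac92\alpha-\tfrac{15}2\Big|\sum_j\alpha_je^{2\pi ij/3}\Big| .$$

Since $X_1+X_2+X_3=0$, we have the trigonometric identity

$$\alpha^2-4\Big|\sum_j\alpha_je^{2\pi ij/3}\Big|^2=6\alpha_1\alpha_2\alpha_3\ge0 .$$

The eigenvalue is therefore at least $3\alpha/4$, for every triple and every $k$. For large $d$, expression (25) is at least $cI$, where

$$I=\sum_{X\neq Y}\frac{|y_X-y_Y|^2}{|X-Y|^5}.$$

Translation invariance lets us write the cross term as $\sum_{X\ne Y}(y_Y-y_X)\cdot Q(Z_Y,\chi_X\eta_\perp)$. Because $pZ_Y$ has zero integral, its field decays as $|X-Y|^{-4}$. By the Cauchy-Schwarz inequality, the cross term is at most $Cd^{-3/2}I^{1/2}\|\eta_\perp\|_{H^1}$. For large $d$ we obtain

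$$Q[\eta]\ge c\big(I+\|\eta_\perp\|_{H^1}^2\big). \tag{26}$$

Neither $c$ nor the required size of $d$ depends on the supercell. The right-hand side vanishes only for rigid translations, which proves (i).

### C. Ring lattices in the three-dimensional condensate

Fix a supercell $\Omega$. We follow the method of Kohn and Sternberg [18] and transfer an isolated local minimum from the limiting energy to the full one.

#### 1. Isolation in the planar model

The map $\theta\mapsto u$ is $C^2$ from $H^1$ to $W^{1,3/2}\subset H^{1/2}$, so $F$ is $C^2$ on $H^1(\Omega)$. By (26), $\theta_d$ is a strict $H^1$ local minimum modulo translations.

It is also a strict $L^2$ local minimum. Suppose that $\theta_j\to\theta_d$ in $L^2$ with $F[\theta_j]\le F[\theta_d]$. The inequality $\langle u,Au\rangle\le2\pi\|u\|\,\|\nabla u\|$ bounds $\theta_j$ in $H^1$. By interpolation, all terms of $F$ other than the gradient term converge. The energy inequality then forces convergence in $H^1$, so $\theta_j$ is eventually a translate of $\theta_d$.

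Thus there is $r_0>0$ such that, at fixed atom numbers, the translates of $\theta_d$ are the only minimizers of $F_0$ in the region ${\rm dist}\le r_0$.

#### 2. Convergence of the energy

Replacing each component by its modulus does not raise the energy, so we take $\Psi_\alpha\ge0$. Let $\Phi(z)>0$ be the normalized minimizer of

$$\int\Big[\frac{\Phi'^2+z^2\Phi^2}{2t^2}+\frac{\beta G}{2t}\Phi^4\Big]dz,$$

and call the minimum $e_t$. As $t\to0$, $\Phi\to\Phi_0$ in $H^1$, and the gap of the associated Schrödinger operator tends to that of the oscillator. With $\bar f=\int\Phi^2f\,dz$, this gives

$$\int\Phi^2|f-\bar f|^2dz\le C\int\Phi^2|\partial_zf|^2dz. \tag{27}$$

Following Lassoued and Mironescu [19], write $\Psi=\Phi\zeta$. The equation for $\Phi$ yields

$$\mathcal E-|\Omega|e_t=\frac K2+\frac{\beta G}2S+\int\Big[\sqrt{\frac\pi2}\,\Psi_1^2\Psi_2^2+\lambda e_{\rm LHY}\Big]-\frac\beta{2t}\langle M,P_tM\rangle, \tag{28}$$

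where

$$K=\int\Phi^2\big(|\nabla_\perp\zeta|^2+t^{-2}|\partial_z\zeta|^2\big),\qquad S=t^{-1}\big\||\Psi|^2-\Phi^2\big\|^2 .$$

Consider a sequence $t,\lambda\to0$ along which (28) is bounded above. We show that a subsequence converges in $L^2$ to some $\Psi[\theta]$, and that

$$\liminf\,(\mathcal E-|\Omega|e_t)\ge F_0[\theta]/4. \tag{29}$$

*Compactness.* The quantity $\gamma=(\zeta_1^2+\delta\zeta_2^2)/\max(1,|\zeta|^2)$ is a bounded Lipschitz function of $\zeta$, and $|M-\Phi^2\gamma|\le\big||\Psi|^2-\Phi^2\big|$. Write $M=\Phi^2\bar\gamma+\Upsilon$. Then (27) implies

$$|\bar\gamma|\le1,\qquad\|\nabla\bar\gamma\|\le C\sqrt K,\qquad\|\Upsilon\|\le\sqrt{tS}+Ct\sqrt K. \tag{30}$$

The kernel of $P_t$ gives

$$\langle\Phi^2\bar\gamma,P_t\Phi^2\bar\gamma\rangle\le\frac t2\langle\bar\gamma,|\nabla|\bar\gamma\rangle\le Ct\sqrt K .$$

Choose $1<G'<G$. Since $0\le P_t\le1$, we obtain

$$t^{-1}\langle M,P_tM\rangle\le G'S+C\sqrt K+CtK .$$

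Equation (28) now bounds both $K$ and $S$. Along a subsequence, $\bar\zeta$ converges weakly in $H^1(\Omega)$, and (27) gives strong $L^2$ convergence of $\Psi$. The bound on $S$ forces the limit of $\bar\zeta$ to have unit length, so the limit of $\Psi$ is some $\Psi[\theta]$. Also, $\bar\gamma\to1-(1-\delta)u$ in $L^2$, and hence in $H^{1/2}$.

*Dipolar energy.* Expand $\langle M,P_tM\rangle$ into three terms. For the first, the kernel of $P_t$ and dominated convergence give

$$\frac\beta{2t}\langle\Phi^2\bar\gamma,P_t\Phi^2\bar\gamma\rangle\to\frac{\beta(1-\delta)^2}{4}\langle u,|\nabla|u\rangle=\frac\varepsilon8\langle u,Au\rangle .$$

By (30), the term quadratic in $\Upsilon$ contributes at most $\beta S/2+o(1)$. It is absorbed by $\beta GS/2$.

The mixed term satisfies

$$t^{-1}|\langle\Phi^2\bar\gamma,P_t\Upsilon\rangle|\le\tfrac12\|\nabla\bar\gamma\|\int\|\Upsilon(\cdot,z)\|_{L^2(\Omega)}\,dz .$$

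On any bounded range of $z$, the integral tends to zero by (30). For the tails, the two-dimensional inequality $\|f\|_4^2\le C\|f\|_2\|f\|_{H^1}$ bounds the contribution of $|z|>z_0$ by

$$C\|\Psi\|_{L^2(|z|>z_0)}+C\int_{|z|>z_0}\Phi^2dz .$$

This is uniformly small for large $z_0$, so the mixed term vanishes in the limit.

Finally, $\liminf K\ge\frac14\|\nabla\theta\|^2$. By Fatou's lemma the interspecies term has lower limit at least $\frac18\int\sin^2\theta$, and $e_{\rm LHY}\ge0$. This proves (29).

For the trial state $\Phi\,(\cos\frac\theta2,\sin\frac\theta2)$ we have $S=0$, $\Upsilon=0$ and an LHY energy of order $\lambda$. Its energy therefore converges to $F_0[\theta]/4$, and its atom numbers are exactly those of $\Psi[\theta]$.

#### 3. The energy barrier

At fixed $t$ and $\lambda$, the energy is coercive because $G>1$. The trap makes the energy space embed compactly in $L^2\cap L^5$. Hence $\mathcal E$ has a minimizer $\Psi_*$ in the closed region ${\rm dist}\le r_0$ at the prescribed atom numbers.

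The trial state gives $\mathcal E[\Psi_*]-|\Omega|e_t\le F_0[\theta_d]/4+o(1)$. Equation (29) and the isolation of $\theta_d$ then imply ${\rm dist}(\Psi_*)\to0$. Thus $\Psi_*$ lies in the interior of the region. It is a local minimizer and solves the stationary extended Gross-Pitaevskii equations.

If no $\Delta_0>0$ satisfied (6), compactness and (29) would produce a planar state at distance $r_0$ with $F_0\le F_0[\theta_d]$. This contradicts the choice of $r_0$.

### D. Comparison with the ground state and coexistence

To complete (ii), we exhibit a state of lower energy. Multiplying the wall equation by $x\Theta'$ and integrating gives $\frac12\int(\Theta'^2-\sin^2\Theta)=\varepsilon$. The local wall energy per unit length is therefore $T-\varepsilon$. By (9), a disc with radius $r$ of order $w_0$ has

$$F_0=2\pi\varepsilon r\Big[1+\ln\frac{w_0}{8r}+o(1)\Big].$$

A ring has two such contributions and a mutual energy $2\pi\varepsilon Rb(a)$. Equations (7) and (15) give $F_0\simeq-4\pi\varepsilon R$ and $\mathcal A\simeq2\pi Rw_0$ for small $a$. The energies per unit area of species 2 are thus

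$$-\frac{2\varepsilon}{w_0}\quad\text{for thin rings},\qquad-\frac8{e^2}\,\frac{2\varepsilon}{w_0}\quad\text{for discs of radius }\frac{e^2w_0}{8}.$$

The factor $8/e^2>1$ is familiar from the comparison of magnetic bubbles and stripes [20].

Replace each ring by equal discs of nearly this radius, keeping the atom number fixed. This is possible because the number of discs needed is of order $1/a$. For large $d$ they can be placed far enough apart to make their interaction negligible, and the energy is strictly lowered. By Sec. III C, the same holds in three dimensions for small $t$ and $\lambda$. Hence $\Psi_*$ is not a ground state.

For (iii), take finitely many values of $a$ and one $\varepsilon$ below all their thresholds. For each $a$, the mean fraction of species 2 is continuous in $d$ and asymptotic to $2\mathcal A/(\sqrt3d^2)$. It therefore takes every sufficiently small positive value. Choose the lattice constants to give a common fraction, and then choose common small values of $t$ and $\lambda$. All physical parameters now coincide. This completes the proof of the theorem.

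## IV. CONCLUSIONS

We have proved that two-component dipolar BECs support metastable ring lattices with arbitrarily large ratios of radius to width and of spacing to radius. The number of such states at one point of the phase diagram has no upper bound. Their stability comes from the bending stiffness of each ring and the positive phonon stiffness of the dipolar lattice.

The second species is essential in this regime. Reference [7] found that it stabilizes rings at $a_s/a_{dd}=0.9$, beyond the single-component limit of about $0.79$ reported there. With suitably tuned couplings and densities, our states exist for every $a_s^{11}/a_{dd}^{11}>1$. They do not rely on quantum fluctuations, since the proof also applies when $e_{\rm LHY}=0$.

The result has three limitations. The thresholds are not evaluated, and the rings are exponentially large in $1/\varepsilon$, so an experimental proposal would require continuing the solutions to moderate $\varepsilon$. Stability is uniform in the supercell for the planar model, whereas the admissible $t$ and $\lambda$ in three dimensions may depend on the supercell. Finally, a proof for the single-component ring lattice of Ref. [7] remains open, because its vertical profile does not separate from the in-plane pattern.
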